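\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title[Optimal Sparse Subspace Embeddings via Total Influence]
{Optimal Sparse Subspace Embeddings\\ via Total Influence}
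\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sparse oblivious subspace embedding is a random matrix with few non-zeros
per column that is likely to preserve lengths on any fixed $d$-dimensional
subspace, up to a factor $1\pm\eps$. Chenakkod, Derezi\'nski and Dong
[ICALP 2025] showed that the OSNAP distribution achieves this with
$O(d/\eps^2)$ rows and $\tilde O(1/\eps)$ non-zeros per column. Heidary
[2026] then reached the sparsity $O(\log(d)/\eps)$ conjectured by Nelson and
Nguyen. We give a self-contained proof of both guarantees in about two pages.

The proof lets the sketch act on random vectors and splits it into two
operators by a conditional expectation. One is nearly an isometry and the
other is small, with errors measured by the total influence of the input.
Each of these facts is proved by expanding one square.
\end{abstract}

\maketitle

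\section{Introduction}

Many algorithms for regression and low-rank approximation begin by compressing
a tall matrix with a random linear map
\cite{sarlos,clarkson-woodruff,woodruff}. Their analysis requires the map to
preserve lengths on a subspace that is unknown when the map is drawn.

\begin{definition}\label{def:ose}
We call a random $\Pi\in\R^{m\times n}$ an \emph{$(\eps,\delta,d)$-oblivious
subspace embedding} (OSE) if each fixed $d$-dimensional subspace
$W\subseteq\R^n$ satisfies
\[
\Pb\big((1-\eps)|x|\le|\Pi x|\le(1+\eps)|x|\ \text{ for all }x\in W\big)
\ge1-\delta .
\]
\end{definition}

The dimension $m$ determines the size of the compressed problem, and the number
$s$ of non-zeros per column determines the cost of compressing. Nelson and
Nguyen \cite{nn13} conjectured that one can have both
$m=O((d+\log(1/\delta))/\eps^2)$ and $s=O(\log(d/\delta)/\eps)$.

Chenakkod, Derezi\'nski and Dong \cite{cdd25} obtained the optimal dimension
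together with the conjectured sparsity up to polylogarithmic factors. Their
proof uses decoupling, Gaussian interpolation, cumulant expansions and
Schatten-class trace inequalities. Heidary \cite{heidary} settled the
conjecture by a different route, the simplest earlier one that we know. It
couples the sketch to a matrix with independent entries, represents the
embedding error as an operator on a Fock space, and estimates the several
families of terms that make up this operator. We ask:

\smallskip
\textit{Is there a short argument that works directly with the sparse matrix?}
\smallskip

We give such an argument. Its tools are conditional expectation and the
inequalities of Cauchy--Schwarz, Bessel and Markov, and it relies on no result
from random matrix theory.

\begin{theorem}[Sparse Oblivious Subspace Embedding]\label{t:intro}
For all $n\ge d\ge1$ and $\eps,\delta\in(0,1)$, some $(\eps,\delta,d)$-OSE has
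$m=O((d+\log(1/\delta))/\eps^2)$ rows and $s=O(\lceil\log(d/\delta)\rceil/\eps)$
non-zeros per column.
\end{theorem}

These orders of magnitude are Heidary's, and our contribution is the proof. It
yields the main theorem of \cite{cdd25} in full, with the same distribution,
the same limited independence and the same range of parameters
(Corollary~\ref{c:cdd}).

\section{Related Work}\label{s:related}

Clarkson and Woodruff \cite{clarkson-woodruff} introduced sparse subspace
embeddings. The block construction studied here is due to Kane and Nelson
\cite{kane-nelson}. It is one of the OSNAP distributions of \cite{nn13}, and is
also known as SparseStack. For constant $\delta$, Cohen \cite{cohen} obtained
$s=O(\log(d)/\eps)$ with $m=O(d\log(d)/\eps^2)$. Chenakkod, Derezi\'nski, Dong
and Rudelson \cite{cddr24} reached $m=O(d/\eps^2)$ with
$s=O(\log^4(d)/\eps^6)$, using the universality theory of \cite{bvh}. After
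\cite{cdd25}, the work \cite{cdd26} came within sub-polylogarithmic factors of
the conjecture for $\eps\ge d^{-O(1)}$. Tropp \cite{tropp} proved the
conjectured bound on the smallest singular value for a complex version of the
construction.

The closest work is \cite{heidary}, and we share two ideas with it. The first
is to bound moments by viewing a random matrix as a multiplication operator on
functions of low degree. The second is that the dimension $d$ and the degree
$\ell$ enter the bound as $d+\ell$ and not as $d\ell$. Our Lemma~\ref{l:A} is
the counterpart of Heidary's shared-factor bound. Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{bknpw} develop the operator viewpoint
for Gaussian series. The commutation step in Lemma~\ref{l:A} is a discrete form
of the one they use, which also underlies the classical variance formula for
the Skorokhod integral \cite[Section~1.3]{nualart}. Lemma~\ref{l:degree} is a
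standard consequence of the Hoeffding (or Efron--Stein) decomposition; see
\cite[Chapter~8]{odonnell}.

To our knowledge, the new ingredients are the splitting \eqref{e:split} and the
near-isometry estimate of Lemma~\ref{l:B}. In \cite{heidary}, each entry of the
coupled matrix is split into four operators. The Gram matrix then contains
sixteen kinds of products, which are sorted into three bands and estimated. We
split the sketch itself into two operators and bound each once. This removes
the coupling, the choice of a basis and the case analysis.

\section{Main Results}

Let $U\in\R^{n\times d}$ have orthonormal columns spanning $W$, and define the
\emph{embedding error}
\[
M=(\Pi U)^\top(\Pi U)-I_d .
\]
If $\norm{M}_\op\le\eps<1$, then the singular values of $\Pi U$ lie in
$[\sqrt{1-\eps},\sqrt{1+\eps}]\subseteq[1-\eps,1+\eps]$, which is the event in
Definition~\ref{def:ose}.

\subsection{The Embedding Guarantee}

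We use the distribution of \cite[Definition~3.1]{cdd25}.

\begin{definition}[OSNAP]\label{def:osnap}
Let $s$ divide $m$, put $p=s/m$, and cut $[m]$ into consecutive blocks
$J_1,\dots,J_s$ of size $1/p$. For every \emph{site}
$a=(i,\gamma)\in[n]\times[s]$, take a uniform sign $\xi_a$ and a uniform index
$\mu_a\in J_\gamma$, and set $x_a=\xi_ae_{\mu_a}\in\R^m$. Let $S$ be the
$m\times n$ matrix whose $i$th column is $\sum_{\gamma}x_{(i,\gamma)}$. We call
$\Pi=S/\sqrt s$ a \emph{$K$-wise independent OSNAP} if each of the families
$(\xi_a)$ and $(\mu_a)$ is $K$-wise independent and the two families are
independent of each other.
\end{definition}

\begin{theorem}[Embedding Guarantee]\label{t:main}
Let $\eps,\delta\in(0,1)$ and $q=\lceil\log(d/\delta)\rceil$. If $\Pi$ is a
$4q$-wise independent OSNAP with
\[
m\ge\frac{64(d+2q)}{\eps^2}\qquad\text{and}\qquad s\ge\frac{8q}{\eps},
\]
then $\Pb(\norm{M}_\op\le\eps)\ge1-\delta$ for every $U\in\R^{n\times d}$ with
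$U^\top U=I_d$.
\end{theorem}

This contains \cite[Theorem~3.2]{cdd25}, which we restate with explicit
constants.

\begin{corollary}[The Guarantee of Chenakkod, Derezi\'nski and Dong]\label{c:cdd}
Let $d>10$, $\eps,\delta\in(0,1)$ and $L=\log(d/\eps\delta)$. Suppose that $\Pi$
is an $8\lceil L\rceil$-wise independent OSNAP with
\[
m\ge\frac{192\,(d+\log(1/\eps\delta))}{\eps^2}\qquad\text{and}\qquad
s\ge\min\Big\{16\Big(\frac{L^2}{\eps}+L^3\Big),\,m\Big\}.
\]
Then for every $U\in\R^{n\times d}$ with $U^\top U=I_d$, all singular values of
$\Pi U$ lie in $[1-\eps,1+\eps]$ with probability at least $1-\delta$.
\end{corollary}

\subsection{The Underlying Moment Bound}

All of the above follows from one estimate, which holds for every choice of the
parameters.

\begin{theorem}[Trace Moments]\label{t:moments}
Let $q\ge1$ be an integer, let $\Pi$ be a $4q$-wise independent OSNAP, and let
$U^\top U=I_d$. Put $\alpha=2q/s$ and $\beta=\sqrt{(d+2q)/m}$. Then
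\[
\E\Tr M^{2q}\le d\,\eta^{2q},\qquad\text{where}\quad
\eta=\alpha+2\beta\sqrt{1+\alpha}+\beta^2 .
\]
\end{theorem}

\subsection{Outline}
Section~\ref{s:ideas} explains the strategy. Section~\ref{s:prelim} recalls
total influence, and Section~\ref{s:proof} contains the complete proof.

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$, and logarithms are natural. The Euclidean norm is
$|\cdot|$, the operator norm is $\norm{\cdot}_\op$, and $\Tr$ is the
unnormalized trace. For random vectors or scalars, $\ip{f,g}=\E[f^\top g]$ and
$\norm{f}^2=\E|f|^2$. The rows of $U$ are $u_1^\top,\dots,u_n^\top$, and we put
$u_a=u_i$ for a site $a=(i,\gamma)$. We write $a\sim a'$ when two sites, equal
or not, have the same block index $\gamma$. Thus
\begin{equation}\label{e:frame}
SU=\sum_ax_au_a^\top,\qquad\text{and}\qquad
\sum_{a:\,a\sim a'}u_au_a^\top=I_d\quad\text{for every site }a'.
\end{equation}

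\section{Main Ideas}\label{s:ideas}

\textbf{Starting point: Random test vectors.}
For a fixed $v\in\R^d$ we have $\E|\Pi Uv|^2=|v|^2$. Suppose that this remains
approximately true when $v$ is replaced by a random vector $f$ which depends on
$\Pi$, but only as a polynomial of degree at most $2q$. Then multiplication by
$M$ has small norm on such polynomials. The vectors $v,Mv,\dots,M^qv$ are all of
this kind, so we can iterate and bound $\E|M^qv|^2$.

\smallskip
\textbf{Key idea: Splitting the sketch in two.}
Let $\E_a$ denote the average over $x_a$ alone, and let
$\Delta_a=\mathrm{Id}-\E_a$. We separate each term of
$SUf=\sum_ax_au_a^\top f$ into its mean and its fluctuation with respect to its
own variable:
\begin{equation}\label{e:split}
SUf=Af+Bf,\qquad
Af=\sum_a\E_a\big(x_au_a^\top f\big),\qquad
Bf=\sum_a\Delta_a\big(x_au_a^\top f\big).
\end{equation}
If $f$ is constant, then $Af=0$ and $\norm{Bf}^2=s\norm f^2$. If $f$ has degree
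at most $\ell$ and $\norm f=1$, we will show that
\[
\frac{\norm{Af}^2}{s}\le\frac{d+\ell}{m}\qquad\text{and}\qquad
\Big|\frac{\norm{Bf}^2}{s}-1\Big|\le\frac{\ell}{s}.
\]
So $A$ alone dictates the dimension and $B$ alone dictates the sparsity. The
second error is $\ell/s$ and not $\sqrt{\ell/s}$, which is why $s$ needs to grow
only like $1/\eps$. As in \cite{cdd25}, this gain depends on the number of
non-zeros in a column being fixed. We use that property in the form $|x_a|=1$.

\smallskip
\textbf{Key technique: Exchanging two operators.}
In a squared norm, a cross term pairs two different sites. Operators attached
to different sites commute, so each can be moved to the other side of the inner
product. There it measures how much the input depends on its own site. Summing
over the sites gives the total influence, which the degree controls.

\section{Preliminaries}\label{s:prelim}

In this section the $x_a$ are fully independent. All random vectors are
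functions of $(x_a)$, so the spaces involved are finite-dimensional. The maps
$\E_a$ and $\Delta_a$ act coordinatewise and are commuting orthogonal
projections for $\ip{\cdot,\cdot}$. They also commute with multiplication by any
function that does not depend on $x_a$. The \emph{total influence} of $f$ is
\[
\Inf(f)=\sum_a\norm{\Delta_af}^2 .
\]
We say that $f$ has \emph{degree at most $\ell$} if it is a sum of functions,
each of which depends on at most $\ell$ of the $x_a$.

\begin{lemma}[Degree Bounds Influence]\label{l:degree}
If $f$ has degree at most $\ell$, then $\Inf(f)\le\ell\norm f^2$.
\end{lemma}

\begin{proof}
For a set $T$ of sites, let $Q_T=\prod_{a\in T}\Delta_a\prod_{a\notin T}\E_a$.
These are mutually orthogonal projections with $\sum_TQ_T=\mathrm{Id}$ and
$\sum_{T\ni a}Q_T=\Delta_a$. Hence $\Inf(f)=\sum_T|T|\,\norm{Q_Tf}^2$. If $g$
depends on at most $\ell$ variables and $|T|>\ell$, then $\Delta_ag=0$ for some
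$a\in T$, so $Q_Tg=0$. By linearity, $Q_Tf=0$ whenever $|T|>\ell$.
\end{proof}

\section{Full Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{itemize}
\item Section~\ref{s:final} derives the embedding guarantees from the moment
bound.
\item Section~\ref{s:moments} derives the moment bound from one estimate for
each of $B$ and $A$.
\item Sections~\ref{s:B} and~\ref{s:A} prove these two estimates.
\end{itemize}

\subsection{Deducing the embedding guarantees}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:main}]
The hypotheses give $\alpha\le\eps/4$ and $\beta\le\eps/8$ in
Theorem~\ref{t:moments}. Hence
$\eta\le(\frac14+\frac{\sqrt5}{8}+\frac1{64})\eps<0.6\,\eps$, and so
$\eta^2\le\eps^2/e$. By Markov's inequality,
\[
\Pb(\norm M_\op>\eps)\le\eps^{-2q}\,\E\Tr M^{2q}\le de^{-q}\le\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cdd} and Theorem \ref{t:intro}]
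Let $q=\lceil\log(d/\delta)\rceil$. Since $\log d\le d-1$, we have
$d+2q\le3d+2\log(1/\delta)$. In the corollary, $m$ therefore satisfies the
hypothesis of Theorem~\ref{t:main}. Also $L>1$ and $q\le\lceil L\rceil\le2L$. So
there is enough independence, and both terms of the minimum are at least
$8q/\eps$. For Theorem~\ref{t:intro}, take $s=\lceil8q/\eps\rceil$ and let $m$ be
the least multiple of $s$ that is at least $64(d+2q)/\eps^2$.
\end{proof}

\subsection{Bounding the trace moments}\label{s:moments}

\begin{proof}[Proof of Theorem \ref{t:moments}]
By \eqref{e:frame}, the entries of $M$ have degree at most $2$. So $\Tr M^{2q}$
has degree at most $4q$, and its expectation is the same as under full
independence. We assume full independence for the rest of the paper.

Let $V$ be the space of $\R^d$-valued functions of degree at most $2q$, and let
$f\in V$ have $\norm f=1$. Lemmas~\ref{l:B} and~\ref{l:A} below, together with
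Lemma~\ref{l:degree}, give
\begin{equation}\label{e:two}
\big|\norm{Bf}^2-s\big|\le2q=s\alpha
\qquad\text{and}\qquad
\norm{Af}^2\le p(d+2q)=s\beta^2 .
\end{equation}
Since $\ip{f,Mf}=\frac1s\norm{Af+Bf}^2-1$, it follows that
\[
|\ip{f,Mf}|\le\frac{\big|\norm{Bf}^2-s\big|+2\norm{Af}\norm{Bf}+\norm{Af}^2}{s}
\le\eta .
\]
Let $Q$ be the orthogonal projection onto $V$. The map $N:V\to V$ given by
$Nf=Q(Mf)$ is self-adjoint and satisfies $\ip{f,Nf}=\ip{f,Mf}$, so
$\norm N_\op\le\eta$.

Regard each coordinate vector $e_k\in\R^d$ as a constant function. For $j\le q$,
the function $M^je_k$ has degree at most $2j$ and so lies in $V$. By induction
on $j$, we get $M^qe_k=N^qe_k$. Therefore
\[
\E\Tr M^{2q}=\sum_{k=1}^d\norm{M^qe_k}^2=\sum_{k=1}^d\norm{N^qe_k}^2
\le d\,\eta^{2q}.\qedhere
\]
\end{proof}

\subsection{Showing that the fluctuation part is nearly an isometry}\label{s:B}

\begin{lemma}[Fluctuation Part]\label{l:B}
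Every $\R^d$-valued $f$ satisfies
$\big|\norm{Bf}^2-s\norm f^2\big|\le\Inf(f)$.
\end{lemma}

\begin{proof}
Put $y_a=x_au_a^\top f$, so that $Bf=\sum_a\Delta_ay_a$. Since $|x_a|=1$,
\eqref{e:frame} gives $\sum_a\norm{y_a}^2=s\norm f^2$. If $a\not\sim a'$, then
$\Delta_ay_a$ and $\Delta_{a'}y_{a'}$ are supported on disjoint blocks of
coordinates. Using $\norm{\Delta_ay_a}^2=\norm{y_a}^2-\norm{\E_ay_a}^2$, we
obtain
\begin{equation}\label{e:Bexp}
\norm{Bf}^2-s\norm f^2=-\sum_a\norm{\E_ay_a}^2
+\sum_{a\sim a',\,a\ne a'}\ip{\Delta_ay_a,\Delta_{a'}y_{a'}},
\end{equation}
where the last sum is over ordered pairs.

Let $c(a,a')=\norm{u_a^\top\Delta_{a'}f}^2$. Because $\E x_a=0$, we have
$\E_ay_a=\E_a(x_au_a^\top\Delta_af)$, and hence $\norm{\E_ay_a}^2\le c(a,a)$.
For $a\ne a'$ we have $\Delta_{a'}y_a=x_au_a^\top\Delta_{a'}f$, and hence
$\norm{\Delta_{a'}y_a}^2=c(a,a')$. Exchanging the two commuting projections
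gives
\[
|\ip{\Delta_ay_a,\Delta_{a'}y_{a'}}|=|\ip{\Delta_{a'}y_a,\Delta_ay_{a'}}|
\le\tfrac12\big(c(a,a')+c(a',a)\big).
\]
By \eqref{e:frame}, the absolute value of \eqref{e:Bexp} is therefore at most
\[
\sum_{a'}\sum_{a:\,a\sim a'}c(a,a')=\sum_{a'}\norm{\Delta_{a'}f}^2=\Inf(f).
\qedhere
\]
\end{proof}

\subsection{Showing that the mean part is small}\label{s:A}

\begin{lemma}[Mean Part]\label{l:A}
If $f$ is $\R^d$-valued and has degree at most $\ell$, then
$\norm{Af}^2\le p(d+\ell)\norm f^2$.
\end{lemma}

\begin{proof}
We will show that the adjoint of $A$ satisfies
\begin{equation}\label{e:adj}
\norm{A^*F}^2\le pd\norm F^2+p\Inf(F)
\qquad\text{for every $\R^m$-valued }F=(F_1,\dots,F_m).
\end{equation}
This suffices. Indeed, if $f$ depends only on certain variables, then
$\E_a(x_au_a^\top f)$ depends on no others. So $F=Af$ has degree at most $\ell$,
and \eqref{e:adj} with Lemma~\ref{l:degree} gives
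$\norm F^2=\ip{f,A^*F}\le\sqrt{p(d+\ell)}\,\norm f\norm F$.

An entry $S_{ri}$ with $r\in J_\gamma$ is the $r$th coordinate of $x_a$, where
$a=(i,\gamma)$. We say that it \emph{belongs} to the site $a$. On scalar
functions, define
\[
D_{ri}\,g=\E_a(S_{ri}\,g),\qquad\text{whose adjoint is}\qquad
D_{ri}^*\,g=S_{ri}\,\E_ag .
\]
The entries belonging to one site have mean zero and variance $p$, and are
uncorrelated. Bessel's inequality in the variable $x_a$ thus gives
\begin{equation}\label{e:bessel}
\sum_{r\in J_\gamma}\norm{D_{ri}\,g}^2
=\sum_{r\in J_\gamma}\norm{D_{ri}\Delta_ag}^2\le p\norm{\Delta_ag}^2 .
\end{equation}
The $r$th coordinate of $Af$ is $\sum_iD_{ri}(u_i^\top f)$, so
$A^*F=\sum_{r,i}u_iD_{ri}^*F_r$. With $G=UU^\top$, we get
\begin{equation}\label{e:Aexp}
\norm{A^*F}^2=\sum_{r,t\in[m]}\ \sum_{i,j\in[n]}
G_{ij}\,\ip{D_{ri}^*F_r,\,D_{tj}^*F_t}.
\end{equation}

Suppose first that $S_{ri}$ and $S_{tj}$ belong to the same site $a$, so that
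$i=j$. The inner product in \eqref{e:Aexp} is then $p\norm{\E_aF_r}^2$ if $r=t$,
and zero otherwise. These terms contribute at most
$p\Tr(G)\norm F^2=pd\norm F^2$.

If the two entries belong to different sites, then $D_{ri}$ commutes with
$D_{tj}^*$, and the inner product equals $\ip{D_{ri}F_t,D_{tj}F_r}$. For fixed
$r$ and $t$, these terms add up to $\sum_{i,j}H_{ij}\ip{D_{ri}F_t,D_{tj}F_r}$.
Here $H=G-\diag(G)$ if $r$ and $t$ lie in the same block, and $H=G$ otherwise.
Both $G$ and its diagonal part $\diag(G)$ lie between $0$ and $I_n$ in the
semidefinite order, so $\norm H_\op\le1$. Consequently,
\[
\sum_{i,j}H_{ij}\ip{D_{ri}F_t,D_{tj}F_r}
\le\frac12\sum_i\norm{D_{ri}F_t}^2+\frac12\sum_j\norm{D_{tj}F_r}^2 .
\]
Summing over $r$ and $t$ and applying \eqref{e:bessel}, we find that these terms
contribute at most
\[
\sum_t\sum_{r,i}\norm{D_{ri}F_t}^2\le p\sum_t\sum_a\norm{\Delta_aF_t}^2
=p\Inf(F).
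\]
This proves \eqref{e:adj}.
\end{proof}

\section{Conclusions}

The main theorem of \cite{cdd25}, and its sharpening in \cite{heidary} to the
parameters conjectured by Nelson and Nguyen, both follow from the splitting
$SU=A+B$ and two second-moment computations. One computation accounts for the
dimension and the other for the sparsity. Our argument uses the block structure
of Definition~\ref{def:osnap}. We have not treated the other distributions in
\cite{cdd25}, namely the leverage score sparsified embeddings and the model with
independent entries.

\end{document}
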